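\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{KeyLemma}[thm]{Key Lemma}
\newtheorem*{introA}{Theorem \ref{Degree: T}}
\newtheorem*{introB}{Corollary \ref{Ratio: C}}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Example}[thm]{Example}
\newtheorem{Convention}[thm]{Standing Conventions}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\fpt}{\operatorname{fpt}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\up}[1]{\left\lceil #1 \right\rceil}
\newcommand{\down}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\HH}{\mathbb{H}}
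\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{$F$-purity of hypersurfaces without lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $F$-pure pair is log canonical. We prove an approximate converse in a fixed characteristic $p$, for pairs that need not come from characteristic zero. Let $\Delta$ be a divisor on $\mathbb{A}^n$ with any number of components, each of degree at most $d$. If $(1+\varepsilon)\Delta$ is log canonical and the coefficients of $\Delta$ are at least $C(n,d,\varepsilon)/p$, then $\Delta$ is sharply $F$-pure. The order $1/p$ is optimal. The same holds in arbitrary degree for divisors having a log resolution with bounded discrepancies. For these hypersurfaces, the ratio of the $F$-pure threshold to the log canonical threshold tends to $1$, uniformly, as $p\cdot\lct\to\infty$. The main tool is a rounding principle for Frobenius splittings, valid in every characteristic and dimension.
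\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\m)$ be the local ring of $\mathbb{A}^n$ at the origin, over an algebraically closed field of characteristic $p>0$. Given nonzero $f_1,\dots,f_r\in\m$ and positive real numbers $c_i$, the divisor $\Delta=\sum c_i\dv(f_i)$ is \emph{sharply $F$-pure} if $\prod f_i^{\up{(p^e-1)c_i}}\notin\m^{[p^e]}$ for some $e\geq1$ \cite{Sch08}. For a single $f$, the supremum of the exponents with this property is the \emph{$F$-pure threshold} $\fpt(f)$. Hern\'andez \cite{Her12} determined what happens at the threshold, and showed that the base $p$ digits of $\fpt(f)$ record all of the splittings of powers of $f$.

This theory is modeled on log canonical singularities. Hara and Watanabe showed that $F$-pure pairs are log canonical \cite{HW02}, so that $\fpt(f)\leq\lct(f)$. In the other direction, if $f$ is fixed in characteristic zero, then the $F$-pure thresholds of its reductions converge to $\lct(f)$ \cite{HY03}, with an error $O(1/p)$ \cite{MZ13}. These theorems go back to Hara \cite{Har98} and Mehta--Srinivas \cite{MS97}, and rely on the theorem of Deligne and Illusie \cite{DI87}. They therefore require a log resolution that lifts modulo $p^2$, and a prime that is large in terms of $f$.

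Much less is known about a hypersurface that is simply given in characteristic $p$. Here lifting is a real restriction: by von Staudt's construction, the incidences of $O(\log p)$ planes in $\mathbb{A}^3$ can encode the equation $p=0$. The closest results that we know of treat quasi-homogeneous isolated singularities \cite{BS15,HNWZ16}, and line arrangements and surface pairs \cite{CGS16}. See also \cite{Svo26} for plane branches and \cite{Shi26} for polynomials with affinely independent support. Our main result holds in every dimension, with no assumption on the singularities.

\begin{introA}
Given $n$, $d$ and $\varepsilon>0$, there is a constant $C$ with the following property in every characteristic $p$. Let $f_1,\dots,f_r\in\m$ be nonzero polynomials of degree at most $d$, with $r$ arbitrary, and let $\Delta=\sum c_i\dv(f_i)$. If $(1+\varepsilon)\Delta$ is log canonical and every $c_i$ is at least $C/p$, then $\Delta$ is sharply $F$-pure.
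\end{introA}

If the $c_i$ are bounded below independently of $p$, then $r$ is bounded, and the statement follows from \cite{HY03} by spreading out. The new range is $C/p\leq c_i\ll1$. There the number of components can be a positive multiple of $p$, and the pairs are neither bounded nor, in general, equisingularly liftable. The bound on degrees can also be traded for a bound on the discrepancies of a resolution; see Theorem \ref{Main: T}. In terms of thresholds, we obtain the following.

\begin{introB}
Given $n$, $d$ and $\varepsilon>0$, there is a constant $C$ with the following property. Suppose that $0\neq f\in\m$ is a product of polynomials of degree at most $d$, or that $f$ has a log resolution whose divisors all have log discrepancy at most $d$ over $\mathbb{A}^n$. If $p\cdot\lct(f)\geq C$, then
\[ \frac{\lct(f)}{1+\varepsilon}\leq\fpt(f)\leq\lct(f). \]
\end{introB}

This covers all hyperplane arrangements, with arbitrary multiplicities. It also covers all hypersurfaces resolved by a bounded number of blowups with smooth centers, whatever the degree, the number of components, or the liftability of those centers.

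\begin{Example}\label{Fermat: E}
The hypothesis on $p\cdot\lct(f)$ cannot be weakened to a bound independent of $\varepsilon$. Fix $n,K\geq2$, and let $f=x_1^D+\dots+x_n^D$ with $D=\up{p/K}$ and $p\gg0$. One blowup resolves $f$, and $p\cdot\lct(f)=np/D$ tends to $nK$. By the pigeonhole principle, $f^{n(K-1)+1}\in\m^{[p]}$. Hence
\[ \limsup_{p\to\infty}\frac{\fpt(f)}{\lct(f)}\leq1-\frac{n-1}{nK}. \]
\end{Example}

Our results follow from Key Lemma \ref{Key}. Roughly, it says that to split $f^k$, it suffices to split some other function whose orders of vanishing on a resolution are those of $f^{k+n-1}$, \emph{rounded down to multiples of $p$}. Divisors of small multiplicity then impose no condition, however many of them there are. The remaining conditions can be met by a power of an ideal whose threshold is bounded below, and to such an ideal the results of \cite{HY03} apply uniformly. The quasi-isomorphism behind the rounding is due to Hara \cite{Har98}, and the pole order complex is used in \cite{DD90}. Our use of Frobenius roots imitates Demailly's approximation theorem \cite{Dem92}, and our alterations are built by de Jong's method \cite{dJ96}.

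We do not prove the conjecture, recalled in \cite{Her12}, that a log canonical pair over $\mathbb{C}$ has infinitely many $F$-pure reductions. Nor do we know whether Corollary \ref{Ratio: C} holds for every $f$, or whether its relative error can always be improved to an additive error $O(1/p)$. Corollary \ref{Cone: C} gives such an improvement in a special case.

\section{Preliminaries}

\begin{Convention}
The ground field is algebraically closed of characteristic $p$. The ring $R$ is as above, with $n\geq2$ and coordinates $x_1,\dots,x_n$. We write $dx=dx_1\wedge\dots\wedge dx_n$, and \emph{snc} means simple normal crossing.
\end{Convention}

\subsection{Thresholds}

For a nonzero ideal $\bb\subseteq\m$ and $q=p^e$, let $\nu_\bb(q)=\max\{j:\bb^j\not\subseteq\m^{[q]}\}$, so that $\fpt(\bb)=\lim\nu_\bb(q)/q$. If $\bb$ has $\rho$ generators, then $\bb^{q(j+\rho)}\subseteq(\bb^{j+1})^{[q]}$ for all $j\geq0$. Thus
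\begin{equation}\label{generators: e}
\nu_\bb(p)\geq p\cdot\fpt(\bb)-\rho.
\end{equation}
For a principal ideal, $\nu_f(p)$ is the first digit of the non-terminating expansion of $\fpt(f)$ \cite{Her12}. In other words,
\begin{equation}\label{digit: e}
\nu_f(p)<p\cdot\fpt(f)\leq\nu_f(p)+1.
\end{equation}

Let $\pi:Y\to\Spec R$ be proper, surjective, generically finite and separable, with $Y$ normal and integral. For a prime divisor $E\subseteq Y$, set
\[ A(E)=1+\ord_E(\pi^*dx). \]
When $\pi$ is birational, this is the usual log discrepancy. A divisor $\Delta$ is \emph{log canonical} if $\ord_E(\Delta)\leq A(E)$ for all $E$ on all such birational models. Likewise, $\lct(\bb)$ is the infimum of $A(E)/\ord_E(\bb)$ over these $E$. A log resolution, when one exists, computes this infimum.

We use the comparison with characteristic zero in the following form.

\begin{thm}[{\cite{HY03}; see \cite[Section 2]{MZ13}}]\label{HY: T}
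Let $T$ be an integral scheme of finite type over $\mathbb{Z}$ whose generic point $\eta$ has characteristic zero. Let $\bb\subseteq(x_1,\dots,x_n)\OO_T[x_1,\dots,x_n]$ be a nonzero ideal, and let $c<\lct(\bb_\eta)$. Then $\fpt(\bb_s)\geq c$ for all closed points $s$ of a dense open subset of $T$.
\end{thm}

\subsection{Log alterations and the de Rham complex}

\begin{Definition}
A \emph{log alteration} of $0\neq g\in R$ is a projective, surjective, generically finite morphism from a smooth variety to a neighborhood of the origin, such that its degree is \emph{prime to $p$} and the pullback of $\dv(g)$ has snc support. We always pass to its base change $\pi:Y\to\Spec R$.
\end{Definition}

A projective log resolution is a log alteration. Every log alteration is separable. Moreover, the pullback $\omega_R\to R\pi_*\omega_Y$, followed by the Grothendieck trace, is multiplication by $\deg\pi$. Thus, if $Z$ is the closed fiber of $\pi$, then
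\begin{equation}\label{trace: e}
H^n_\m(\omega_R)\longrightarrow H^n_Z(Y,\omega_Y)\quad\text{is injective.}
\end{equation}
Only properness of $\pi$ is used here and below, so a log resolution need not be projective.

Let $E=\sum E_i$ be an snc divisor on $Y$. For an integral divisor $B=\sum b_iE_i$, let $\mathcal{C}(B)$ be the complex $\Omega_Y^\bullet(\log E)(B)$, with the ordinary exterior derivative.

\begin{Lemma}[{\cite[Lemma 3.3]{Har98}}]\label{Hara: L}
If $B'=\sum p\down{b_i/p}E_i$, then the inclusion $\mathcal{C}(B')\subseteq\mathcal{C}(B)$ is a quasi-isomorphism.
\end{Lemma}

\begin{proof}
Lowering one coefficient at a time, it suffices to show that $\mathcal{C}(B)/\mathcal{C}(B-E_i)$ is exact when $p\nmid b_i$. Choose local coordinates adapted to $E$, with $E_i=\{t=0\}$. Contraction with $t\partial_t$ preserves both complexes. It is a null homotopy for the Lie derivative along $t\partial_t$, which acts on the quotient as the unit $-b_i$.
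\end{proof}

\section{Some remarks on Frobenius roots and truncation}

Every $\Psi\in R$ can be written uniquely as $\sum_\alpha b_\alpha^px^\alpha$, with $0\leq\alpha_i\leq p-1$. The \emph{Frobenius root} of $\Psi$ is the ideal generated by the $b_\alpha$. Its orders of vanishing approximate those of $\Psi^{1/p}$.

\begin{Lemma}\label{Root: L}
Let $\bb$ be the Frobenius root of $\Psi\neq0$. If $E$ is a prime divisor on a normal birational model or on a log alteration, then
\[ \frac{\ord_E(\Psi)}{p}-A(E)<\ord_E(\bb)\leq\frac{\ord_E(\Psi)}{p}. \]
In particular, $\lct(\bb)\geq p\cdot\lct(\Psi)$.
\end{Lemma}

\begin{proof}
The second inequality holds because $\Psi\in\bb^{[p]}$. For the first, let $\kappa$ be the Cartier operator on rational $n$-forms, so that
\[ b_\alpha\,dx=\kappa\Big(\Psi\cdot\prod x_i^{p-1-\alpha_i}\,dx\Big). \]
The operator $\kappa$ commutes with pullback, preserves forms regular along $E$, and satisfies $\kappa(t^p\theta)=t\kappa(\theta)$. Its argument above vanishes along $E$ to order at least $\ord_E(\Psi)$. Therefore
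\[ \ord_E(b_\alpha)+A(E)-1\geq\down{\ord_E(\Psi)/p}>\ord_E(\Psi)/p-1. \qedhere \]
\end{proof}

Next, a standard truncation argument makes Theorem \ref{HY: T} uniform for ideals whose thresholds are bounded below.

\begin{Proposition}\label{Uniform: P}
Given $n$ and real numbers $0<c<c'$, there is an integer $p_0=p_0(n,c,c')$ with the following property. If $p\geq p_0$, and $\bb\subseteq R$ is a nonzero ideal with $\lct(\bb)\geq c'$, then $\bb^{\up{cp}}\not\subseteq\m^{[p]}$.
\end{Proposition}

\begin{proof}
We may assume that $\bb\subseteq\m$. Choose an integer $N$ and a number $c''$ with $c+n/N<c''<c'$. Let $S$ be the affine space over $\mathbb{Z}$ of lists of $\dim(\m/\m^N)$ polynomials of degree less than $N$ with no constant term. For $s\in S$, let $\bb_s$ be generated by the list $s$ and the monomials of degree $N$. The number $\rho$ of these generators depends only on $n$ and $N$.

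We claim that for all large $p$, and all geometric points $s$ of characteristic $p$,
\begin{equation}\label{claim: e}
\lct(\bb_s)\geq c'\implies\nu_{\bb_s}(p)\geq c''p-\rho.
\end{equation}
By Noetherian induction, it suffices to prove this on a dense open subset of each integral closed subscheme $T\subseteq S$. If $T$ lies over a single prime, we discard that prime. Otherwise, spread out a log resolution of the generic ideal $\bb_\eta$. Its divisors specialize with the same multiplicities and discrepancies, so after shrinking $T$ we have $\lct(\bb_s)\leq\lct(\bb_\eta)$ throughout $T$. We may thus assume that $\lct(\bb_\eta)\geq c'$. After shrinking again, Theorem \ref{HY: T} and \eqref{generators: e} give the conclusion of \eqref{claim: e} at every closed point of $T$. For fixed $p$ this conclusion is an open condition, so it holds at every point of characteristic $p$. This proves the claim.

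Now $\bb+\m^N$ is one of the ideals $\bb_s$, and its log canonical threshold is at least $c'$. If $\bb^{\up{cp}}\subseteq\m^{[p]}$, then
\[ (\bb+\m^N)^{\up{cp}+\up{np/N}}\subseteq\bb^{\up{cp}}+\m^{np}\subseteq\m^{[p]}. \]
For large $p$, this contradicts \eqref{claim: e}.
\end{proof}

\section{Proof of the Key Lemma}

In the following statement, the cases to keep in mind are $F=\prod f_i^{k_i}$ and $g=\prod f_i$. No condition is imposed on $p$.

\begin{KeyLemma}\label{Key}
Let $F,g\in R$ be nonzero, with $g\,dF\in F\cdot\Omega^1_R$, and set $\Phi=Fg^{n-1}$. Let $\pi:Y\to\Spec R$ be a log alteration of $\Phi$, and write $\dv_Y(\Phi)=\sum b_iE_i$. Suppose that there is an element $h\in R$, not in $\m^{[p]}$, such that
\begin{equation}\label{key: e}
\ord_{E_i}(h)+A(E_i)>p\down{b_i/p}\quad\text{for every } i.
\end{equation}
Then $F\notin\m^{[p]}$.
\end{KeyLemma}

Note that \eqref{key: e} is automatic whenever $b_i<p$.

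\begin{proof}
Let $\xi\in H^n_\m(R^p)$ be the \v{C}ech class of $(x_1\cdots x_n)^{-p}$. Its image in $H^n_\m(R)$ has annihilator $\m^{[p]}$. Since $p^{\text{th}}$ powers are closed, $R^p$ maps to each of the de Rham complexes below, and we follow the images of $\xi$. All local cohomology is that of sheaves of abelian groups. Suppose, for a contradiction, that $F\in\m^{[p]}$.

The hypothesis on $dF$ shows that exterior differentiation defines a complex
\[ P^\bullet:\quad\frac1F\,R\longrightarrow\frac1{Fg}\,\Omega^1_R\longrightarrow\cdots\longrightarrow\frac1{Fg^{n-1}}\,\Omega^{n-1}_R \]
in degrees $0,\dots,n-1$. Each $P^j$ is a free $R$-module, so $H^{n-j}_\m(P^j)=0$ for $j\geq1$. It follows that $\HH^n_\m(P^\bullet)\to H^n_\m(P^0)$ is injective. Multiplication by $F$ identifies $H^n_\m(P^0)$ with $H^n_\m(R)$, and carries the image of $\xi$ to $F\xi=0$. Hence $\xi$ maps to zero in $\HH^n_\m(P^\bullet)$.

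Set $B=\sum b_iE_i$, and let $Z$ be the closed fiber of $\pi$. Let $\overline{\mathcal{C}}(B)$ be the quotient of $\mathcal{C}(B)$ by its term of degree $n$. Pullback of forms gives a map of complexes $P^\bullet\to\pi_*\overline{\mathcal{C}}(B)$, so $\xi$ maps to zero in $\HH^n_Z(Y,\overline{\mathcal{C}}(B))$. The kernel of
\[ \HH^n_Z(Y,\mathcal{C}(B))\longrightarrow\HH^n_Z(Y,\overline{\mathcal{C}}(B)) \]
is the image of $H^0_Z(Y,\mathcal{C}(B)^n)$. This group vanishes, as $\mathcal{C}(B)^n$ is a line bundle and $Z\neq Y$. Thus $\xi$ maps to zero in $\HH^n_Z(Y,\mathcal{C}(B))$.

Now let $B'=\sum p\down{b_i/p}E_i$, an effective divisor. By Lemma \ref{Hara: L}, $\xi$ already maps to zero in $\HH^n_Z(Y,\mathcal{C}(B'))$. Projecting onto the term of degree zero, we find that $\xi$ maps to zero in $H^n_Z(Y,\OO_Y(B'))$.

Finally, \eqref{key: e} says that multiplication by $\pi^*(h\,dx)$ maps $\OO_Y(B')$ into $\omega_Y$. The class $h\xi\,dx\in H^n_\m(\omega_R)$ therefore pulls back to zero in $H^n_Z(Y,\omega_Y)$. By \eqref{trace: e}, $h\xi=0$ in $H^n_\m(R)$. This means that $h\in\m^{[p]}$, a contradiction.
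\end{proof}

\subsection{First consequences of Key Lemma \ref{Key}}

The two results of this subsection hold for every $p$. The first says that an $F$-pure threshold is always close to a fraction whose denominator can be read from a resolution.

\begin{Corollary}\label{Rational: C}
Let $0\neq f\in\m$ have a log resolution with $\dv_Y(f)=\sum m_iE_i$. Then there are an index $i$ and an integer $j$ such that $|\fpt(f)-j/m_i|<n/p$.
\end{Corollary}

\begin{proof}
Set $\nu=\nu_f(p)$, and take $F=f^{\nu+1}$, $g=f$ and $h=f^\nu$. Since $F\in\m^{[p]}$ and $h\notin\m^{[p]}$, condition \eqref{key: e} fails for some $i$. With $j=\down{(\nu+n)m_i/p}$, we obtain $\nu m_i<pj\leq(\nu+n)m_i$. Now apply \eqref{digit: e}.
\end{proof}

The second gives an estimate of the kind known for smooth projective hypersurfaces \cite{BS15,HNWZ16}, but allows a singular locus of any dimension.

\begin{Corollary}\label{Cone: C}
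Let $f$ be a form of degree $D$ in $n$ variables. Suppose that the hypersurface it defines in $\PP^{n-1}$ has a log resolution on which all multiplicities of its total transform are at most $D/n$. Then $\lct(f)=n/D$ and $\fpt(f)>n/D-n/p$.
\end{Corollary}

\begin{proof}
Let $Y$ be the total space of the pullback of $\OO(-1)$ to this resolution. Then $Y$ is a log resolution of $f$. The zero section $E_0$ has multiplicity $D$ and log discrepancy $n$, and all other multiplicities are at most $D/n$. Hence $\lct(f)=n/D$.

Set $k=\up{np/D}-n$, which we may assume is positive. Take $F=f^k$, $g=f$ and $h=(x_1\cdots x_n)^{p-1}$. Since $k+n-1<np/D$, we have $b_i<p$ for $i\neq0$, while $b_0<np$. Also, $\ord_{E_0}(h)+A(E_0)=np$. Key Lemma \ref{Key} gives $\nu_f(p)\geq k$, and \eqref{digit: e} finishes the proof.
\end{proof}

\section{The main results}

\subsection{Pairs with bounded discrepancies}

\begin{thm}\label{Main: T}
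Given $n$, $a\geq1$ and $\varepsilon>0$, there is a constant $C$ with the following property in every characteristic $p$. Let $\Delta=\sum c_i\dv(f_i)$, with $0\neq f_i\in\m$, and suppose that
\begin{enumerate}
\item $(1+\varepsilon)\Delta$ is log canonical;
\item $c_i\geq C/p$ for every $i$; and
\item $\prod f_i$ has a log alteration on which every prime divisor $E$ with $\ord_E(\Delta)\geq1/2$ satisfies $A(E)\leq a\cdot\ord_E(\Delta)$.
\end{enumerate}
Then $\prod f_i^{\up{(p-1)c_i}}\notin\m^{[p]}$. In particular, $\Delta$ is sharply $F$-pure.
\end{thm}

Condition (3) holds whenever $A(E)\leq a/2$ for all components $E$ of the pullback of $\Delta$.

\begin{proof}
We may assume that $\varepsilon\leq1$. Fix an integer $m\geq5a/\varepsilon$, and set
\[ c=\frac{1+\varepsilon/4}{m},\qquad c'=\frac{1+\varepsilon/2}{m},\qquad C=\max\{\,p_0(n,c,c'),\ 3n/\varepsilon\,\}. \]
By (1), each $c_i$ is at most $1$. Hence (2) forces $p\geq C$.

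Let $k_i=\up{(p-1)c_i}$, $F=\prod f_i^{k_i}$, $g=\prod f_i$ and $\Phi=Fg^{n-1}$. As $n\geq2$, we have
\[ pc_i\leq k_i+n-1\leq pc_i+n\leq(1+\varepsilon/3)\,pc_i, \]
and so
\begin{equation}\label{sandwich: e}
p\Delta\leq\dv(\Phi)\leq(1+\varepsilon/3)\,p\Delta.
\end{equation}
Together with (1), this gives $p\cdot\lct(\Phi)\geq(1+\varepsilon)/(1+\varepsilon/3)\geq1+\varepsilon/2$.

Let $\bb$ be the Frobenius root of $\Phi^m$. By Lemma \ref{Root: L}, $\lct(\bb)\geq c'$. Proposition \ref{Uniform: P} then provides an element $h\in\bb^{\up{cp}}$ that is not in $\m^{[p]}$.

It remains to verify \eqref{key: e} on the log alteration in (3). We need only consider a divisor $E$ with $b:=\ord_E(\Phi)\geq p$. By \eqref{sandwich: e}, we have $3/4\leq\ord_E(\Delta)\leq b/p$, so (3) gives $A(E)\leq ab/p$. Applying Lemma \ref{Root: L} once more,
\[ \ord_E(h)\geq cp\cdot\ord_E(\bb)\geq cp\left(\frac{mb}{p}-\frac{ab}{p}\right)\geq\left(1+\frac\varepsilon4\right)\left(1-\frac\varepsilon5\right)b\geq b. \]
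Since $A(E)\geq1$, condition \eqref{key: e} holds. Key Lemma \ref{Key} shows that $F\notin\m^{[p]}$.
\end{proof}

\subsection{Alterations for components of bounded degree}

We now show that condition (3) is automatic when the $f_i$ have bounded degree. The point is that the bound does not depend on how many $f_i$ there are. The definition of $A(E)$ does not depend on the coordinates, and we also use it for morphisms to $(\PP^1)^n$.

\begin{Lemma}\label{Izumi: L}
Let $Y\to\mathbb{A}^n$ be dominant, generically finite and separable, with $Y$ smooth. If $f\neq0$ is a polynomial of degree $\delta<p$, then $\ord_E(f)\leq\delta\cdot A(E)$ for every prime divisor $E\subseteq Y$.
\end{Lemma}

\begin{proof}
If $f$ is not constant, then some $\partial f/\partial x_j$ is nonzero. Up to sign, $(\partial f/\partial x_j)\,dx$ is the wedge product of $df$ with the other $dx_i$, so its order along $E$ is at least $\ord_E(f)-1$. Hence $\ord_E(f)\leq\ord_E(\partial f/\partial x_j)+A(E)$, and we conclude by induction on $\delta$.
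\end{proof}

\begin{Proposition}\label{Alteration: P}
For all $n\geq0$ and $d\geq1$, there is an integer $a=a(n,d)$ such that the following holds for $p>a$. Given finitely many nonzero forms on $(\PP^1)^n$, of degree at most $d$ in each factor, there are a smooth projective variety $Y$, a surjective generically finite morphism $Y\to(\PP^1)^n$ of degree prime to $p$, and an snc divisor $E\subseteq Y$ such that
\begin{enumerate}
\item $E$ contains the support of the ramification divisor and the zeros of the pullbacks of the forms; and
\item $A(E_i)\leq a$ for every component $E_i$ of $E$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Throughout, $p$ is large in terms of $n$ and $d$. Let $y$ be the last coordinate. We may assume that the forms are irreducible and pairwise non-proportional, and that they include the three defining $y=0,1,\infty$. Call a form \emph{horizontal} if it involves $y$.

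\smallskip
\emph{Step 1: The base.} On $(\PP^1)^{n-1}$, consider the non-horizontal forms, together with the discriminants and pairwise resultants of the horizontal ones, regarded as binary forms in $y$. These are nonzero because $p>d$, and have degree at most $2d^2$ in each factor. By induction we obtain $B\to(\PP^1)^{n-1}$ and an snc divisor $G$ on $B$. Over $B\smallsetminus G$, the horizontal forms define disjoint finite \'etale covers of degree at most $d$.

Their common splitting field has Galois group contained in a product of copies of the symmetric group $S_d$. This group has order prime to $p$, and exponent dividing $N=d!$. By Kawamata's covering construction \cite[3.19]{EV92}, after enlarging $G$ by general smooth divisors, there is a smooth finite cover of $B$ of degree prime to $p$ on which $G$ has snc preimage, which has ramification index $N$ over each component of $G$, and which is \'etale elsewhere. By Abhyankar's lemma and purity of the branch locus, adjoining the splitting field to this cover gives a further \'etale cover. Replace $B$ by the result, and $G$ by its reduced preimage. Tame ramification of index $N$ multiplies $A$ by $N$, so now
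\[ A(G_i)\leq a':=N\cdot a(n-1,2d^2) \]
for every component $G_i$ of $G$. The horizontal forms now cut out disjoint sections $\sigma_1,\dots,\sigma_s$ of $(B\smallsetminus G)\times\PP^1$, among which are $0,1,\infty$.

\smallskip
\emph{Step 2: The total space.} Let $\lambda$ be a cross-ratio of four of these sections. Both $\lambda$ and $1-\lambda$ are units off $G$. Locally, write $\lambda=ut^\alpha/t^\beta$, where $u$ is a unit and $t^\alpha,t^\beta$ are coprime monomials in equations of components of $G$. If both monomials were non-units, then $t^\beta-ut^\alpha$ would vanish along a divisor not contained in $G$, which is impossible. So $\lambda$ extends to a morphism $B\to\PP^1$. The cross-ratios embed $\overline{M}_{0,s}$ in a product of projective lines \cite{GHP88}. Hence our pointed curve extends to a stable pointed curve of genus zero over $B$. Forgetting all sections but $0,1,\infty$ maps it birationally onto $B\times\PP^1$.

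This is a split semistable curve, smooth over $B\smallsetminus G$. By \cite[Proposition 3.6]{dJ96}, it has a projective modification $Y_0$, centered in its singular locus, that is regular and again split semistable over $B$. The modification is made by blowing up strata; over the generic point of $G_i$, it is the minimal resolution of the stable model. Let $E_0$ be the union of the $s$ sections and the preimage of $G$. Then $E_0$ has normal crossings, and satisfies (1) for $Y_0\to(\PP^1)^n$. This morphism has the same degree as $B\to(\PP^1)^{n-1}$.

\smallskip
\emph{Step 3: The discrepancies.} The sections have $A=1$. Let $V$ be a component of $E_0$ lying over $G_i$. Over the discrete valuation ring of $G_i$, the curve $Y_0$ is obtained from $\PP^1$ by successively blowing up smooth points of the special fiber. Therefore
\[ A(V)=A(G_i)+\delta(V), \]
where $\delta(V)$ is the distance from $V$ to the original fiber in the dual tree.

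By stability, each leaf of this tree, other than the original fiber, meets at least two sections. Thus $\delta(V)$ is at most the largest order of contact, in $\PP^1$, of two of the $\sigma_j$. Over the valuation ring, each horizontal form is the product of an integral scalar and of primitive linear forms defining the sections. An order of contact is therefore at most the order along $G_i$ of one of our resultants or discriminants. Applying Lemma \ref{Izumi: L} in a standard affine chart of $(\PP^1)^{n-1}$, we get
\[ A(V)\leq\big(1+2d^2(n-1)\big)\,a'. \]

Finally, blow up the strata of $E_0$ in order of increasing dimension, to obtain a variety $Y$ with an snc divisor $E$. These blowups are crepant for $K_{Y_0}+E_0$, and the ramification divisor is supported on $E_0$. So each new value of $A$ is a sum of at most $n$ old ones. This proves (2).
\end{proof}

\subsection{From log canonicity to $F$-purity}

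\begin{thm}\label{Degree: T}
Given $n$, $d$ and $\varepsilon>0$, there is a constant $C$ with the following property in every characteristic $p$. Let $f_1,\dots,f_r\in\m$ be nonzero polynomials of degree at most $d$, and let $\Delta=\sum c_i\dv(f_i)$. If $(1+\varepsilon)\Delta$ is log canonical and every $c_i$ is at least $C/p$, then $\prod f_i^{\up{(p-1)c_i}}\notin\m^{[p]}$. In particular, $\Delta$ is sharply $F$-pure.
\end{thm}

\begin{proof}
Take $C$ larger than $a(n,d)$, and larger than the constant of Theorem \ref{Main: T} for $n$, $2a(n,d)$ and $\varepsilon$. Since $c_i\leq1$, we have $p\geq C$. Apply Proposition \ref{Alteration: P} to the multihomogenizations of the $f_i$, and localize at the origin. The resulting log alteration satisfies condition (3) of Theorem \ref{Main: T}.
\end{proof}

\begin{Corollary}\label{Ratio: C}
Given $n$, $d$ and $\varepsilon>0$, there is a constant $C$ with the following property. Suppose that $0\neq f\in\m$ is a product of polynomials of degree at most $d$, or that $f$ has a log resolution whose divisors all satisfy $A(E)\leq d$. If $p\cdot\lct(f)\geq C$, then
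\[ \frac{\lct(f)}{1+\varepsilon}\leq\fpt(f)\leq\lct(f). \]
\end{Corollary}

\begin{proof}
The upper bound is due to \cite{HW02}. For the lower bound, set $c=\lct(f)/(1+\varepsilon)$ and $\Delta=c\dv(f)$. Since $\lct(f)\leq1$, we have $p\geq C$. For $C$ large, Proposition \ref{Alteration: P} or the given resolution supplies condition (3) of Theorem \ref{Main: T}, with $a$ depending only on $n$ and $d$. Conditions (1) and (2) also hold. Thus $f^{\up{(p-1)c}}\notin\m^{[p]}$, so $\Delta$ is sharply $F$-pure and $\fpt(f)\geq c$.
\end{proof}

\begin{Remark}
Blowing up a smooth center at most doubles the largest multiplicity of an effective divisor at a point. It follows that if $f$ is resolved by $b$ successive blowups with smooth, possibly disconnected, centers, then $A(E)\leq n2^b$ for every divisor $E$ on the resolution. For such $f$, the constant in Corollary \ref{Ratio: C} depends only on $n$, $b$ and $\varepsilon$.
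\end{Remark}

\end{document}
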